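\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dH}{\mathrm{dH}}
\newcommand{\ccd}{\mathrm{cd}_{\Q}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\FP}{\textup{FP}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\iid}{\mathrm{id}}
\newcommand{\euC}{\mathfrak{C}}
\newcommand{\uE}{\underline{E}}
\newcommand{\bG}{\bar{G}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caK}{\mathcal{K}}

\begin{document}

\title[Rational duality for groups acting on buildings]
{A short proof of rational duality for\\
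semisimple groups and Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castellano and Weigel proved that a simply connected semisimple group over a
non-archimedean local field is a rational t.d.l.c.\ duality group. They also
proved that a topological Kac-Moody group over a finite field has the
rational cohomological dimension of its Weyl group, and satisfies duality
exactly when the Weyl group does. Their proof quotes two computations of the
compactly supported cohomology of buildings, one by Borel and Serre and one by
Davis, Dymara, Januszkiewicz, Meier and Okun. Each is replaced here by a direct
argument of about one page. In a Euclidean building, primitives chosen
separately on apartments fit together after one translation towards infinity.
In a twin building, the codistance gives a triangular basis which splits the
cochain complex.
\end{abstract}

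\maketitle

\section{Introduction}
\label{s:intro}
Rational discrete cohomology $\dH^\bullet(G,-)$ of a totally disconnected
locally compact (= t.d.l.c.) group $G$ was introduced by I.~Castellano and
Th.~Weigel in \cite{cw}. In their theory a bimodule $\Bi(G)$ takes the place
of the group algebra (cf.\ \S\ref{ss:coh}). One calls $G$ a {\it rational
t.d.l.c.\ duality group of dimension $d$} if
\begin{itemize}
\item[(i)] $G$ is of type $\FP$, and
\item[(ii)] $\dH^k(G,\Bi(G))$ vanishes for all $k\neq d$.
\end{itemize}
If $G$ is of type $\FP$ and of cohomological dimension $d=\ccd(G)$, its
{\it dualizing module} is the right module $D_G=\dH^d(G,\Bi(G))$. We write
${}^\times M$ for a right module $M$ made into a left module by
$g\cdot m=m\cdot g^{-1}$.

Let $\euC$ be the family of compact open subgroups of $G$. A simplicial
$G$-complex is {\it $\euC$-discrete} if its vertex stabilizers belong to
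$\euC$. It is {\it tame} if the stabilizer of each simplex fixes that simplex
pointwise. An {\it $\uE_{\euC}(G)$-space} is a contractible $G$-CW-complex
with point stabilizers in $\euC$, in which every member of $\euC$ has a
non-empty contractible fixed point set. The purpose of this note is to give a
simpler proof of the two main theorems of \cite{cw}.

\begin{thmA}
Let $K$ be a non-discrete non-archimedean local field, let $G$ be a simply
connected semisimple $K$-group of $K$-rank $d$, and let $X$ be its Bruhat-Tits
building. Then $X$ is an $\uE_{\euC}(G(K))$-space, $G(K)$ is a rational
t.d.l.c.\ duality group of dimension $d=\dim(X)$, and
\begin{equation}
{}^\times D_{G(K)}\simeq H^d_c(X,\Q).
\end{equation}
\end{thmA}

A split or almost split Kac-Moody group $G(\F)$ over a finite field $\F$ acts
on a twin building $(\Xi^+,\Xi^-)$. The {\it topological Kac-Moody group}
$\bG(\F)$ is the closure of its image in the group of permutations of the
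chambers of $\Xi^+$ (cf.\ \cite[\S1]{rr}). The closure of the image of the type
preserving subgroup is denoted by $\bG(\F)^\circ$.

\begin{thmB}
Let $G(\F)$ be as above, with infinite Weyl group $W$, and let $\Sigma$ be the
Davis realization of $\Xi^+$.
\begin{itemize}
\item[(a)] The simplicial $\bG(\F)^\circ$-complex $\Sigma$ is tame and
$\euC$-discrete, and $|\Sigma|$ is an $\uE_{\euC}(\bG(\F)^\circ)$-space.
\item[(b)] The numbers $\ccd(\bG(\F)^\circ)$, $\ccd(\bG(\F))$ and $\ccd(W)$
have a common finite value $d$.
\item[(c)] ${}^\times D_{\bG(\F)^\circ}\simeq H^d_c(|\Sigma|,\Q)$.
\item[(d)] If one of $\bG(\F)^\circ$, $\bG(\F)$ and $W$ is a rational duality
group, then all three are.
\end{itemize}
\end{thmB}

By a formal argument, both theorems come down to finding the degrees in which
the compactly supported cohomology of the building is non-zero
(cf.\ Prop.~\ref{prop:red}). In \cite{cw} this information is imported from two
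sources. For Theorem~A it is the work of A.~Borel and J-P.~Serre
\cite[Thm.~5.6]{bs}. They compactify $X$ by a topologized Tits building, prove
that the result is contractible, and compute the cohomology of its boundary.
J.~Ramagge and W.~Wheeler \cite{rw} carried this method over to all locally
finite affine buildings. For Theorem~B it is the main theorem of \cite{ddjmo},
which covers every locally finite building. Its proof constructs a
$\mathrm{CAT}(0)$ metric on an enlarged realization of the building, applies a
local-to-global vanishing theorem together with a theorem on punctured spherical
buildings, and then deduces a decomposition of the coefficient system. The later
generalization of Theorem~B(b) in \cite{cmw} also rests on \cite{ddjmo}.

We use none of these results, and no result of \cite{cw}. They are replaced by
two observations.
\begin{itemize}
\item[(1)] A Euclidean building of dimension $d$ is covered by the apartments
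through one chamber at infinity. A finitely supported cocycle of degree $k<d$
has a finitely supported primitive on each of them. Translating towards infinity
merges the apartments, and after pulling back along a long translation the
primitives agree on all overlaps (cf.\ Prop.~\ref{prop:euc}).
\item[(2)] In a twin building, the codistance from a fixed chamber of $\Xi^-$
assigns a descent set to every chamber $c$ of $\Xi^+$, and thereby a finite
residue containing $c$. The characteristic functions of these residues form a
triangular basis, which splits the cochain complex into the same summands as for
$W$ (cf.\ Prop.~\ref{prop:twin}).
\end{itemize}

The closest earlier work to (2) is \cite[\S3]{ddjo}. There this basis and the
resulting splitting are obtained for the thin building $W$, building on work of
L.~Solomon \cite{sol} and M.~Davis \cite{dav98}; right-angled buildings are
treated in \cite[\S6]{ddjo}. Using the codistance as a height function is
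familiar from the work of H.~Abels and P.~Abramenko on finiteness properties
(cf.\ \cite{abr}). What we add is that, with this height function, the argument
for $W$ goes through in a thick building. We know of no earlier source for this
remark or for~(1). Section~\ref{s:act} contains no new idea. It condenses the
reduction in \cite[\S\S6.8--6.9]{cw}, which in turn is modelled on the discrete
case (cf.\ \cite[\S\S VIII.6--7]{brown}).

Apart from the construction of the buildings and the twinning axioms, the results
quoted are the textbook Facts~\ref{fact:cat}, \ref{fact:ret} and \ref{fact:cox}.
The first of these gives contractibility and the assertions on
$\uE_{\euC}$-spaces, just as it does in \cite{cw}.

\section{Actions of t.d.l.c.\ groups on buildings}
\label{s:act}

\subsection{Rational discrete cohomology}
\label{ss:coh}
Let $G$ be a t.d.l.c.\ group. A left $\Q[G]$-module is {\it discrete} if each of
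its elements has an open stabilizer. In the category of such modules,
$\dH^k(G,M)$ is $\mathrm{Ext}^k(\Q,M)$ and $\ccd(G)$ is the projective dimension
of $\Q$. The group is {\it of type $\FP$} if $\Q$ has a resolution of finite
length by finitely generated projectives. By definition
\begin{equation}
\Bi(G)=\varinjlim_{U\in\euC}\Q[G/U],
\end{equation}
where for $V\subseteq U$ the coset $xU$ is mapped to the average of the cosets of
$V$ it contains. The right action is $xU\cdot g=xg\,(g^{-1}Ug)$. For a discrete
group $\Bi(G)=\Q[G]$, and one recovers the classical notions over $\Q$.

\subsection{The Davis realization}
\label{ss:dav}
A building $\Phi$ of type $(W,S)$ is regarded as a set of chambers
(cf.\ \cite[Chap.~5]{ab}). Throughout, $S$ and all panels are finite. A subset
$T\subseteq S$, possibly empty, is {\it spherical} if $W_T=\langle T\rangle$ is
finite. In that case the $T$-residue $R_T(c)$ of each chamber $c$ is finite.

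The {\it Davis realization} $\Sigma=\Sigma(\Phi)$ is the locally finite simplicial
complex of chains of residues of spherical type. Let $\caK$ be the finite complex
of chains of spherical subsets of $S$. In both complexes simplices are oriented by
inclusion. For a simplex $\alpha=(T_0\subset\dots\subset T_k)$ of $\caK$ and
$c\in\Phi$ put
\begin{equation}
\min\alpha=T_0,\qquad c\alpha=(R_{T_0}(c)\subset\dots\subset R_{T_k}(c)).
\end{equation}
Every simplex of $\Sigma$ has the form $c\alpha$, and
\begin{equation}
\label{eq:simp}
c\alpha=c'\alpha'\quad\Longleftrightarrow\quad
\alpha=\alpha'\ \text{ and }\ c'\in R_{\min\alpha}(c).
\end{equation}
Let $(C^\bullet_c(\Sigma),\eth)$ be the complex of finitely supported rational
simplicial cochains. Its cohomology is $H^\bullet_c(|\Sigma|,\Q)$, which we
shorten to $H^\bullet_c(\Sigma)$.

\begin{fact}[cf.\ {\cite{davcat}, \cite[Thms.~12.66 and 11.23]{ab}}]
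\label{fact:cat}
The space $|\Sigma|$ has a complete $\mathrm{CAT}(0)$ metric which is invariant
under type preserving automorphisms. A group of isometries of a complete
$\mathrm{CAT}(0)$ space with a bounded orbit has a fixed point.
\end{fact}

In particular, $|\Sigma|$ and its non-empty convex subsets can be contracted along
geodesics.

\subsection{Chamber transitive actions}
\label{ss:red}
The following proposition holds all the homological algebra that is needed.
Automorphisms of $\Phi$ are allowed to permute $S$.

\begin{prop}
\label{prop:red}
Let the t.d.l.c.\ group $G$ act on $\Phi$ with compact open chamber stabilizers,
and suppose that its type preserving elements act transitively on the chambers.
Put $\Sigma=\Sigma(\Phi)$.
\begin{itemize}
\item[(a)] $\Sigma$ is tame and $\euC$-discrete. If $G$ preserves types, then
$|\Sigma|$ is an $\uE_{\euC}(G)$-space.
\item[(b)] $G$ is of type $\FP$, and
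${}^\times\dH^k(G,\Bi(G))\simeq H^k_c(\Sigma)$ as $\Q[G]$-modules for all $k$.
\item[(c)] $\ccd(G)=\max\{\,k\mid H^k_c(\Sigma)\neq0\,\}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The stabilizer of a non-empty finite set of chambers is compact and open, and
an element stabilizing a chain stabilizes each of its members. So $\Sigma$ is
tame, and $|\Sigma|$ is a $G$-CW-complex with stabilizers in $\euC$. A subgroup
$U\in\euC$ therefore has finite orbits. If $U$ preserves types, its fixed point
set is non-empty and convex by Fact~\ref{fact:cat}, hence contractible.

(b) For $U\in\euC$ the functor $M\mapsto\Hom_G(\Q[G/U],M)=M^U$ is exact on
discrete modules, since one can average over the finite $U$-orbits. Thus $\Q[G/U]$
is projective. As $G$ has finitely many orbits of simplices and $|\Sigma|$ is
contractible, the chain complex $C_\bullet(\Sigma)$ is a finite resolution of $\Q$
by finite sums of such modules. Hence $G$ is of type $\FP$.

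Let $\mu$ be a left Haar measure which is rational on $\euC$. If two chambers lie
in one panel, their stabilizers are conjugate inside the compact stabilizer of the
panel, and so have equal measure. As $\Phi$ is connected, all chamber stabilizers
have equal measure. Thus $G$ is unimodular. Let $\caC_c(G)$ be the space of locally
constant, compactly supported functions $G\to\Q$, with $G$ acting by left and
right translation. The maps $xU\mapsto\mu(U)^{-1}1_{xU}$ define an isomorphism
$\Bi(G)\simeq\caC_c(G)$ of left modules. By unimodularity it also respects the
right actions.

The $G$-maps from $C_k(\Sigma)$ to the module of all functions $G\to\Q$ correspond
bijectively to arbitrary $k$-cochains $\varphi$, by the rule
\begin{equation}
\hat\varphi(\sigma)(g)=\varphi(g^{-1}\sigma).
\end{equation}
The function $\hat\varphi(\sigma)$ is constant on the cosets $G_\sigma g$ of the
stabilizer of $\sigma$, and these correspond to the simplices in the orbit
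$G\sigma$. There are finitely many orbits, so $\hat\varphi$ takes values in
$\caC_c(G)$ exactly when $\varphi$ has finite support. This gives an isomorphism
of complexes $C_c^\bullet(\Sigma)\simeq\Hom_G(C_\bullet(\Sigma),\caC_c(G))$. It
sends $g\cdot\varphi$ to $\hat\varphi\cdot g^{-1}$, which proves (b).

(c) Put $n=\ccd(G)<\infty$. The functor $\dH^n(G,-)$ is non-zero and right exact.
It commutes with direct sums because $C_\bullet(\Sigma)$ is finitely generated.
For an element $m$ of a discrete module $M$, the $G$-map
\[
\caC_c(G)\longrightarrow M,\qquad F\longmapsto\int_G F(g)\,gm\,d\mu(g),
\]
in which the integral is a finite sum, has $m$ in its image. So every discrete
module is a quotient of a direct sum of copies of $\caC_c(G)$. Therefore
$\dH^n(G,\caC_c(G))\neq0$, and (c) follows from (b).
\end{proof}

\section{Euclidean buildings}
\label{s:euc}
In this section $W$ is a product of irreducible affine Coxeter groups. It acts
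properly and cocompactly on a Euclidean space $E=\R^d$ and contains a full lattice
of translations. The space $X=|\Sigma(\Phi)|$ is the usual Euclidean building,
barycentrically subdivided. In its Euclidean metric geodesics are unique, and a
bounded set meets only finitely many simplices.

\subsection{Apartments containing a sector}
\label{ss:chart}
Identify $E$ with an apartment of $X$. Let $Q\subseteq E$ be an open Weyl chamber
of the linear part of $W$. It is a non-empty open convex cone, and its translates
are sectors. We recall the retraction from a chamber at infinity; for reducible $W$
one takes the product over the factors.

\begin{fact}[cf.\ {\cite[\S11.7]{ab}}]
\label{fact:ret}
The apartments $E'$ which contain a translate of $Q$ cover $X$. There is a type
preserving simplicial map $\rho\colon X\to E$ which restricts on every such $E'$
to an isometric isomorphism $E'\to E$ fixing $E\cap E'$ pointwise.
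\end{fact}

The inverses $\iota\colon E\to X$ of these restrictions will be called
{\it charts}. Two charts which meet at a point never separate in the direction of
$Q$.

\begin{lem}
\label{lem:cone}
Let $\iota,\iota'$ be charts with $\iota(y)=\iota'(y')$. Then $y=y'$, and $\iota$
and $\iota'$ agree on $y+Q$.
\end{lem}

\begin{proof}
Applying $\rho$ gives $y=y'$. The set $Z$ on which $\iota$ and $\iota'$ agree is
closed, and it is convex because geodesics are unique. Each chart is the identity
on a translate of $Q$, so $Z$ contains some translate $a+Q$. For $u\in Q$ and
$t\geq1$ it follows that $y+t^{-1}(a+tu-y)\in Z$. Letting $t\to\infty$ gives
$y+u\in Z$.
\end{proof}

\subsection{Gluing primitives}
\label{ss:glue}
We can now prove the vanishing theorem of Borel and Serre.

\begin{prop}
\label{prop:euc}
One has $H^k_c(X,\Q)\neq0$ if, and only if, $k=d$.
\end{prop}

\begin{proof}
There are no cochains in degrees above $d$, and restriction of finitely supported
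cochains to $E$ is onto. Hence $H^d_c(X,\Q)$ maps onto $H^d_c(E,\Q)\simeq\Q$. It
remains to show that a finitely supported cocycle $\varphi$ of degree $k<d$
represents zero.

For each chart $\iota$, the cocycle $\iota^*\varphi$ is supported in the finite
set $\rho(\supp\,\varphi)$ and takes only values that $\varphi$ takes. So only
finitely many different cocycles $\iota^*\varphi$ occur. Since
$H^k_c(\R^d,\Q)=0$, each has a finitely supported primitive. Choose one for each of
these cocycles, choosing $0$ for the zero cocycle. We obtain cochains
$\psi_\iota$ on $E$ with
\begin{equation}
\label{eq:prim}
\eth\psi_\iota=\iota^*\varphi,\qquad\qquad
\iota^*\varphi=\iota'^*\varphi\ \Longrightarrow\ \psi_\iota=\psi_{\iota'}.
\end{equation}
Let $B\subseteq E$ be a ball containing every closed simplex on which some
$\iota^*\varphi$ or some $\psi_\iota$ is non-zero. As $Q$ contains arbitrarily
large balls, there is a translation $\tau\colon y\mapsto y+v$ in $W$ with
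$v+B-B\subseteq Q$. Then $v\in Q$, and
\begin{equation}
\label{eq:far}
y+v\in B\quad\Longrightarrow\quad B\subseteq y+Q.
\end{equation}

By Lemma~\ref{lem:cone}, the rule $f_t(\iota(y))=\iota(y+tv)$ defines maps
$f_t\colon X\to X$ for $0\leq t\leq1$. They form a homotopy, since the rule is
continuous in $(y,t)$ on each simplex. The homotopy is proper, since no point
moves by more than $\|v\|$. Hence the simplicial map $f=f_1$ induces the identity
on $H^k_c(X,\Q)$. It thus suffices to find a finitely supported primitive of
$f^*\varphi$. For a chart $\iota$ and a $(k-1)$-simplex $\sigma$ of $E$ put
\begin{equation}
\label{eq:psi}
\psi(\iota\sigma)=\psi_\iota(\sigma+v).
\end{equation}

{\it The cochain $\psi$ is well defined.} Suppose that
$\iota\sigma=\iota'\sigma'$. Applying $\rho$, which is injective on every simplex,
shows that $\sigma=\sigma'$ and that $\iota$ and $\iota'$ agree on $\sigma$. If
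$\sigma+v\not\subseteq B$, then \eqref{eq:psi} gives $0$ for both charts. If
$\sigma+v\subseteq B$, then $\iota$ and $\iota'$ agree on $B$, by \eqref{eq:far}
and Lemma~\ref{lem:cone}. In that case $\iota^*\varphi=\iota'^*\varphi$, and so
$\psi_\iota=\psi_{\iota'}$ by \eqref{eq:prim}.

{\it Its support is finite.} If $\psi(\iota\sigma)\neq0$, then
$\sigma+v\subseteq B$ and $\iota^*\varphi\neq0$. So $\iota(B)$ contains a simplex
of $\supp\,\varphi$, and $\iota\sigma$ lies within distance
$\|v\|+\mathrm{diam}(B)$ of $\supp\,\varphi$.

Finally, $f\iota=\iota\tau$ for every chart, and therefore
\[
\iota^*\eth\psi=\eth\tau^*\psi_\iota=\tau^*\iota^*\varphi=\iota^*f^*\varphi .
\]
As the charts cover $X$, we conclude that $\eth\psi=f^*\varphi$.
\end{proof}

\subsection{Semisimple groups over local fields}
\label{ss:alg}

\begin{proof}[Proof of Theorem A]
The Bruhat-Tits building is a Euclidean building of dimension $d$ with finite
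panels. The group $G(K)$ acts on it chamber transitively with compact open chamber
stabilizers, and it preserves types because $G$ is simply connected
(cf.\ \cite{bt}, \cite[\S\S2--3]{tits}). So Proposition~\ref{prop:red} applies.
By part (a), $X$ is an $\uE_{\euC}(G(K))$-space. By parts (b) and (c) and
Proposition~\ref{prop:euc}, $G(K)$ is a rational t.d.l.c.\ duality group of
dimension $d=\ccd(G(K))$, with ${}^\times D_{G(K)}\simeq H^d_c(X,\Q)$.
\end{proof}

\section{Twin buildings}
\label{s:twin}
Now $(W,S)$ is arbitrary, with length function $\ell$. For $w\in W$ put
\[
\In(w)=\{\,s\in S\mid\ell(ws)<\ell(w)\,\}.
\]

\begin{fact}[cf.\ {\cite[\S2.3]{ab}}]
\label{fact:cox}
The set $\In(w)$ is spherical, and $\ell(wu)=\ell(w)-\ell(u)$ for all
$u\in W_{\In(w)}$.
\end{fact}

\subsection{Codistances}
\label{ss:codist}
A {\it codistance} on a building $\Phi$ (cf.\ \cite{dmv}) is a map
$\omega\colon\Phi\to W$ with the following properties, for all $c\in\Phi$ and
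$s\in S$.
\begin{itemize}
\item[($T_1$)] If $s\in\In(\omega(c))$, then $\omega(c')=\omega(c)s$ for every
chamber $c'\neq c$ in the $s$-panel of $c$.
\item[($T_2$)] The $s$-panel of $c$ contains a chamber $c'$ with
$\omega(c')=\omega(c)s$.
\end{itemize}
By $(T_2)$, a codistance is surjective. Two examples are needed. If
$(\Xi^+,\Xi^-,\delta^*)$ is a twin building and $c_-\in\Xi^-$, then
$\omega=\delta^*(c_-,-)$ is a codistance on $\Xi^+$; indeed $(T_1)$ and $(T_2)$
are two of the axioms of a twinning (cf.\ \cite[\S5.8]{ab}). On the thin building
$\Phi=W$, whose $s$-panels are the sets $\{w,ws\}$, the identity is a codistance.

\subsection{A triangular basis}
\label{ss:basis}
Fix a codistance $\omega$ on $\Phi$. Put $D(c)=\In(\omega(c))$, and call
$\ell(\omega(c))$ the {\it height} of $c$. Let $A$ be the space of finitely
supported functions $\Phi\to\Q$. For spherical $T$ let $A^T$ be the subspace of
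functions which are constant on $T$-residues. Let $e_c\in A$ be the characteristic
function of $R_{D(c)}(c)$.

\begin{lem}
\label{lem:basis}
For every spherical $T$, the functions $e_c$ with $T\subseteq D(c)$ form a basis
of $A^T$.
\end{lem}

\begin{proof}
These functions lie in $A^T$. A chamber $c'\neq c$ of $R_{D(c)}(c)$ is joined to
$c$ by a gallery whose type $s_1\cdots s_m$ is a reduced word in $D(c)$. By
Fact~\ref{fact:cox}, the lengths of the elements $\omega(c)s_1\cdots s_i$ decrease
with $i$. Applying $(T_1)$ at each step gives
$\omega(c')=\omega(c)s_1\cdots s_m$. Thus $c$ is strictly higher than every other
chamber in the support of $e_c$. It follows that the $e_c$ are linearly
independent.

Let $0\neq F\in A^T$, and let $c_1,\dots,c_r$ be the chambers of maximal height
$n$ in its support. For $s\in T$ the $s$-panel of $c_i$ lies in the support of
$F$, so $(T_2)$ forces $s\in D(c_i)$. Hence $T\subseteq D(c_i)$. The function
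$F-\sum_iF(c_i)\,e_{c_i}$ therefore lies in $A^T$, and it vanishes on all chambers
of height at least $n$. Induction on $n$ shows that $F$ is in the required span.
\end{proof}

\begin{rem}
The Weyl distance from a chamber of $\Phi$ cannot take the place of $\omega$. In a
thick panel its length has a unique minimum but several maxima, whereas the proof
needs a unique maximum.
\end{rem}

\subsection{Splitting the cochain complex}
\label{ss:split}
Let $\alpha^*$ be the cochain on $\caK$ dual to the simplex $\alpha$. For
$T\subseteq S$ let $C^\bullet_T\subseteq C^\bullet(\caK)$ be spanned by the
$\alpha^*$ with $\min\alpha\subseteq T$. This is a subcomplex, because enlarging a
chain can only shrink its smallest member.

\begin{prop}
\label{prop:twin}
If $\Phi$ has a codistance $\omega$, then
\begin{equation}
\label{eq:split}
C^\bullet_c(\Sigma(\Phi))\simeq\bigoplus_{c\in\Phi}C^\bullet_{\In(\omega(c))}.
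\end{equation}
In particular, $H^k_c(\Sigma(\Phi))\neq0$ if, and only if,
$H^k_c(\Sigma(W))\neq0$.
\end{prop}

\begin{proof}
Send a finitely supported cochain $\varphi$ to
$\sum_\alpha\varphi_\alpha\otimes\alpha^*$, where
$\varphi_\alpha(c)=\varphi(c\alpha)$. By \eqref{eq:simp}, this identifies
$C_c^\bullet(\Sigma(\Phi))$ with
\[
\bigoplus_{\alpha}A^{\min\alpha}\otimes\alpha^*\ \subseteq\
A\otimes C^\bullet(\caK).
\]
The faces of $c\alpha$ are the simplices $c\beta$ with $\beta$ a face of $\alpha$,
so the differential becomes $\iid\otimes\eth$. By Lemma~\ref{lem:basis}, the
elements $e_c\otimes\alpha^*$ with $\min\alpha\subseteq D(c)$ form a basis of this
complex. Those with a given $c$ span the subcomplex
$e_c\otimes C^\bullet_{D(c)}$, which proves \eqref{eq:split}.

As $\omega$ is surjective, $H^k_c(\Sigma(\Phi))$ is non-zero exactly when
$H^k(C^\bullet_{\In(w)})\neq0$ for some $w\in W$. The same criterion holds for the
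thin building $W$.
\end{proof}

\subsection{Topological Kac-Moody groups}
\label{ss:km}

\begin{proof}[Proof of Theorem B]
The building $\Xi^+$ has finite panels, and the type preserving subgroup of
$G(\F)$ is transitive on its chambers (cf.\ \cite{remy}, \cite[\S1]{rr}). The
groups $\bG(\F)^\circ$ and $\bG(\F)$ are closed groups of automorphisms of the
connected, locally finite chamber graph, so their chamber stabilizers are compact
and open. Hence Proposition~\ref{prop:red} applies to both of them, and gives (a)
and (c).

It also applies to the discrete group $W$ acting on its thin building. So all
three groups are of type $\FP$. By Propositions~\ref{prop:red}(b) and
\ref{prop:twin}, the set
\[
\{\,k\geq0\mid\dH^k(H,\Bi(H))\neq0\,\}
\]
is the same for $H=\bG(\F)^\circ$, $H=\bG(\F)$ and $H=W$. Its maximum is
$\ccd(H)$, by Proposition~\ref{prop:red}(c), and this proves (b). It has a single
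element exactly when $H$ is a rational duality group, and this proves (d).
\end{proof}

\begin{rem}
The papers \cite{bs} and \cite{ddjmo} prove more than Theorems~A and~B require.
The first identifies $H^d_c(X)$ with the Steinberg representation, and the second
also treats buildings which are neither Euclidean nor twinned. These further
statements are not reproved here.
\end{rem}

\end{document}
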